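\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\RC}{\mathrm{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Diffc}{\mathrm{Diff}_{\mathrm{c}}}
\newcommand{\ovp}{\overline{\varphi}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Formal manifolds: elementary proofs]{Formal manifolds: elementary proofs of full faithfulness and of the product theorem}
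\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Sun and Wang proved that taking global formal functions is a fully faithful contravariant functor from formal manifolds to topological $\BC$-algebras. They also proved that formal manifolds have finite products, which this functor turns into completed tensor products. We give short, self-contained proofs of both theorems in their full generality. The first rests on Taylor's formula and cutoff functions, and the second on Fourier series.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and the main results}

Formal manifolds are spaces that have both smooth coordinates and formal coordinates. This note gives simpler proofs of the two theorems on which their theory is built.

\subsection{The motivation}
Chen, Sun and Wang introduced formal manifolds in \cite{CSW1} with a view to the representation theory of Lie groups, and showed in \cite{CSW2} that the group objects among them correspond to Lie pairs. The main results of \cite{CSW1} are restated below as Theorems \ref{main1} and \ref{main2}. We know of no proofs of them other than the original ones, which need considerable preparation.

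In \cite{CSW1}, the continuity of pullbacks is derived from a classification of differential operators, a classification of morphisms to $\BR^m$, Borel's lemma and the open mapping theorem. Full faithfulness goes through soft sheaves, a version of Milnor's exercise and the construction of a formal spectrum. Products go through nuclearity, injective tensor products, Schwartz's theorems on vector-valued smooth functions and a sheaf of vector-valued formal functions.

The closest other work is that of Bruce and Poncin \cite{BP1,BP2} on second countable $\BZ_2^n$-manifolds. They also classify differential operators and prove nuclearity. They recover the sections over each open set as fractions of global sections, and their products rely on the isomorphism $\RC^\infty(N_1)\widehat\otimes\,\RC^\infty(N_2)\cong\RC^\infty(N_1\times N_2)$.

None of these tools is needed below, and we take only definitions from \cite{CSW1}.

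\subsection{Formal manifolds}
Algebras and their homomorphisms are unital, and $\BN:=\{0,1,2,\dots\}$. Given an open subset $N$ of $\BR^n$ and $k\in\BN$, let $N^{(k)}$ be the space $N$ with the sheaf
\[
U\mapsto \RC^\infty(U)[[y_1,\dots,y_k]],
\]
where smooth functions take complex values.

\begin{dfn}
A formal manifold is a locally ringed space $(M,\CO)$ over $\mathrm{Spec}(\BC)$ that is paracompact, Hausdorff, and covered by open subspaces isomorphic to spaces $(\BR^n)^{(k)}$. Morphisms $\varphi=(\ovp,\varphi^*)$ are those of locally ringed spaces over $\mathrm{Spec}(\BC)$.
\end{dfn}

The numbers $n$ and $k$ may vary, and there may be any number of connected components. Sections of $\CO$ are called formal functions. We denote by $f_a$ the germ of $f$ at $a$, by $\m_a$ the maximal ideal of $\CO_a$, and by $f(a)$ the class of $f_a$ in $\CO_a/\m_a=\BC$, called the value of $f$ at $a$. The quotient of $\CO$ by the ideal of sections with all values zero is written $\underline\CO$. Then $\underline M:=(M,\underline\CO)$ is a smooth manifold, the reduction of $M$. The formal stalk $\widehat\CO_a:=\varprojlim_r\CO_a/\m_a^r$ is topologized as a projective limit of finite-dimensional spaces.

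A $\BC$-linear sheaf homomorphism $D:\CO\to\underline\CO$ has order $\le r$ if
\[
[\cdots[[D,g_0],g_1],\cdots,g_r]=0
\]
for all formal functions $g_0,\dots,g_r$ on any open set, where $[D,g](f):=D(gf)-gD(f)$. It is a differential operator if it has finite order near each point. Let $\Diffc(M)$ be the space of such operators with compact support.

\begin{dfn}
The smooth topology on $\CO(M)$ is given by the seminorms
\[
\abs{f}_D:=\sup_{a\in M}\abs{(Df)(a)}\qquad(D\in\Diffc(M)).
\]
\end{dfn}

We abbreviate ``complex locally convex space'' to LCS. An LCS is complete (resp.\ quasi-complete) if it is Hausdorff and its Cauchy nets (resp.\ bounded Cauchy nets) converge. The completion (resp.\ quasi-completion) of an LCS is the universal continuous linear map from it to a complete (resp.\ quasi-complete) LCS. For the projective tensor product $E\otimes_\pi F$, these are written $E\widehat\otimes_\pi F$ and $E\widetilde\otimes_\pi F$, respectively.

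\subsection{Structure of the paper}
After the preliminaries of Section \ref{sec:pre}, Sections \ref{sec:top} and \ref{sec:alg} establish the following result, which is \cite[Theorem 1.8]{CSW1}.

\begin{thm}\label{main1}
The smooth topology makes $\CO(M)$ a topological $\BC$-algebra for each formal manifold $(M,\CO)$. Each morphism $\varphi:(M,\CO)\to(M',\CO')$ of formal manifolds induces a continuous homomorphism $\varphi^*:\CO'(M')\to\CO(M)$, and each continuous homomorphism $\CO'(M')\to\CO(M)$ is induced by exactly one morphism. Thus $(M,\CO)\mapsto\CO(M)$ is a fully faithful contravariant functor to topological $\BC$-algebras.
\end{thm}

Section \ref{sec:prod} treats products and proves \cite[Theorem 1.9]{CSW1}.

\begin{thm}\label{main2}
The category of formal manifolds has finite products. If $(M_3,\CO_3)$ is a product of $(M_1,\CO_1)$ and $(M_2,\CO_2)$, then the projections identify $\underline{M_3}$ with the smooth manifold $\underline{M_1}\times\underline{M_2}$, and they induce identifications of topological $\BC$-algebras
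\begin{align}
\CO_3(M_3)&=\CO_1(M_1)\widetilde\otimes_\pi\CO_2(M_2)=\CO_1(M_1)\widehat\otimes_\pi\CO_2(M_2),\label{eq:global}\\
\widehat\CO_{3,(a_1,a_2)}&=\widehat\CO_{1,a_1}\widetilde\otimes_\pi\widehat\CO_{2,a_2}=\widehat\CO_{1,a_1}\widehat\otimes_\pi\widehat\CO_{2,a_2}\qquad(a_1\in M_1,\ a_2\in M_2).\label{eq:stalk}
\end{align}
\end{thm}

The simplification comes from three observations.
\begin{itemize}
\item Taylor's formula can be applied directly to $f\mapsto(D\varphi^*f)(a)$. The resulting estimate describes the smooth topology in coordinates and proves that $\varphi^*$ is continuous.
\item Only continuous characters matter. Such a character has compact support, so a finite product of formal functions locates it at a point.
\item Fourier series give one absolutely summable expansion valid on all of $M$. It yields the universal property of both tensor products in \eqref{eq:global} by an explicit formula.
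\end{itemize}

The underlying techniques are classical, and our contribution is the route through them. Taylor expansion modulo powers of $\m_a$ is the usual way to put differential operators in local form, as in \cite{BP1,CSW1}. The compact support of continuous functionals is familiar from distribution theory. Our recovery of a morphism is a stalkwise form of the localization arguments in \cite{BP2,CSW1}. The use of Fourier series for kernel theorems goes back to Ehrenpreis \cite{Eh} and Gask \cite{Ga}; see \cite{BFGR} for related expansions in exponentials. Local products are glued as for schemes \cite[Chapter II, Theorem 3.3]{Ha}, a method applied to $\BZ_2^n$-manifolds in \cite{CKP}.

\section{Preliminaries on formal functions}\label{sec:pre}

This section fixes notation and records what we need about germs. From now on, $(M,\CO)$ and $(M',\CO')$ are formal manifolds.

\subsection{Notations and conventions}
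A paracompact Hausdorff space that is locally metrizable is metrizable, and metrizable spaces are paracompact \cite[\S\S\,41--42]{Mu}. Hence open subsets of $M$ are formal manifolds, and the topological space $M\times M'$ is paracompact and Hausdorff.

A chart is an open set $U\subset M$ with a chosen identification $(U,\CO|_U)=N^{(k)}$, where $N$ is open in $\BR^n$. Its open subsets are charts by restriction. An atlas is a family of charts that covers $M$. We write $z=(x_1,\dots,x_n,y_1,\dots,y_k)$ for the coordinates of a chart. For $f=\sum_Jf_Jy^J\in\CO(U)$ and a multi-index $\alpha=(I,J)\in\BN^n\times\BN^k$, put $\partial^\alpha:=\partial_x^I\partial_y^J$, so that
\begin{equation}\label{eq:value}
(\partial^\alpha f)(a)=J!\,(\partial_x^If_J)(a)\qquad(a\in U).
\end{equation}
By Leibniz's rule, the composite $\underline\partial^\alpha$ of $\partial^\alpha$ with $\CO|_U\to\underline\CO|_U$ has order $\le\abs\alpha$.

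A germ $f_a$ is invertible exactly when $f(a)\ne0$. Since morphisms are local on stalks, they preserve values: $(\varphi^*f)(a)=f(\ovp(a))$. A compactly supported formal function on an open set is always extended by zero to $M$.

\subsection{Germs and formal stalks}
Fix a point $a\in M$ and $r\in\BN$.

\begin{lem}\label{cutoff}
Every neighborhood of $a$ contains the support of some $h\in\CO(M)$ with $h_a=1$. The map $\CO(M)\to\CO_a$ is surjective.
\end{lem}
\begin{proof}
In a small chart $U$ around $a$, take $h\in\RC^\infty_{\mathrm c}(U)\subset\CO(U)$ equal to $1$ near $a$. For $s\in\CO(U)$, the element $hs\in\CO(M)$ has germ $s_a$.
\end{proof}

\begin{lem}\label{taylor}
In a chart around $a$, every formal function $f$ defined near $a$ satisfies
\[
f_a\equiv\sum_{\abs\alpha\le r}\frac{(\partial^\alpha f)(a)}{\alpha!}\,(z-z(a))^\alpha\mod\m_a^{r+1}.
\]
\end{lem}
\begin{proof}
The terms $f_Jy^J$ with $\abs J>r$ can be collected into a finite sum $\sum_{\abs J=r+1}y^Jg_J$, where the $g_J$ are formal functions. Its germ lies in $\m_a^{r+1}$. To each of the finitely many remaining $f_J$, apply Taylor's formula of order $r-\abs J$ with integral remainder.
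\end{proof}

\begin{lem}\label{kill}
If $D:\CO\to\underline\CO$ is defined and of order $\le r$ near $a$, and $f_a\in\m_a^{r+1}$, then $(Df)(a)=0$.
\end{lem}
\begin{proof}
We may assume that $f=g_0\cdots g_r$ near $a$, with all $g_j(a)=0$. Expand the identity $[\cdots[D,g_0],\cdots,g_r](1)=0$. One term is $Df$. Every other term has a factor $g_j$ outside $D$, and so has value zero at $a$.
\end{proof}

\begin{cor}\label{formalstalk}
In a chart around $a$, the substitution $t=z-z(a)$ is an isomorphism $\BC[[t_1,\dots,t_{n+k}]]\to\widehat\CO_a$ of topological algebras, where power series converge coefficientwise.
\end{cor}
\begin{proof}
The map $\BC[t]/(t)^{r+1}\to\CO_a/\m_a^{r+1}$ is surjective by Lemma \ref{taylor}. It is injective by Lemma \ref{kill}, applied to the $\underline\partial^\alpha$ with $\abs\alpha\le r$. Now pass to the limit.
\end{proof}

\section{The smooth topology and the continuity of pullbacks}\label{sec:top}

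In this section, the topological assertions of Theorem \ref{main1} are deduced from a single estimate.

\subsection{The basic estimate}
The coordinate seminorms of an atlas of $M$ are
\[
\norm f_{K,\alpha}:=\sup_{a\in K}\abs{(\partial^\alpha f)(a)}\qquad(f\in\CO(M)),
\]
where $K$ is a compact subset of a chart $U$ of the atlas, and $\partial^\alpha$ is taken in that chart. They are continuous for the smooth topology. Indeed, if $h\in\RC^\infty_{\mathrm c}(U)$ equals $1$ on $K$, then $h\,\underline\partial^\alpha$ extends by zero to some $D\in\Diffc(M)$, and $\norm f_{K,\alpha}\le\abs f_D$.

\begin{prp}\label{estimate}
Let $\varphi:M\to M'$ be a morphism, $\CU'$ an atlas of $M'$, and $D\in\Diffc(M)$. Then the seminorm $f\mapsto\abs{\varphi^*f}_D$ on $\CO'(M')$ is bounded by a constant times a finite sum of coordinate seminorms of $\CU'$.
\end{prp}
\begin{proof}
Cover $\supp D$ by finitely many compact sets $K$, each lying in an open set $U$ such that $D|_U$ has finite order and $\ovp(U)$ is contained in a chart $U'\in\CU'$. It suffices to bound $D\varphi^*f$ on one such $K$. Suppose that $D|_U$ has order $\le r$, and let $z$ be the coordinates of $U'$.

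Let $a\in U$ and $b:=\ovp(a)$. Since $\varphi^*$ maps $\m_b^{r+1}$ into $\m_a^{r+1}$, Lemmas \ref{taylor} and \ref{kill} give
\[
(D\varphi^*f)(a)=\sum_{\abs\alpha\le r}u_\alpha(a)\,(\partial^\alpha f)(b),
\quad\text{where}\quad
u_\alpha(a):=\frac1{\alpha!}\bigl(D\varphi^*((z-z(b))^\alpha)\bigr)(a).
\]
By the binomial theorem, $u_\alpha(a)$ is a polynomial in the numbers $z_j(\ovp(a))$ and $(D\varphi^*(z^\beta))(a)$, $\beta\le\alpha$. So $u_\alpha$ is continuous on $U$, hence bounded on $K$, and
\[
\sup_K\abs{D\varphi^*f}\le\sum_{\abs\alpha\le r}\Bigl(\sup_K\abs{u_\alpha}\Bigr)\norm f_{\ovp(K),\alpha}.\qedhere
\]
\end{proof}

\subsection{Continuity and completeness}

\begin{cor}\label{topology}
\textup{(a)} The coordinate seminorms of any atlas of $M$ define the smooth topology on $\CO(M)$.

\noindent\textup{(b)} The map $\varphi^*:\CO'(M')\to\CO(M)$ is continuous for every morphism $\varphi:M\to M'$.

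\noindent\textup{(c)} The space $\CO(M)$ is a complete LCS and a topological $\BC$-algebra.
\end{cor}
\begin{proof}
As coordinate seminorms are continuous, Proposition \ref{estimate} gives (b), and its case $\varphi=\mathrm{id}$ gives (a). By (a), \eqref{eq:value} and Leibniz's rule, $\CO(M)$ is Hausdorff and its multiplication is jointly continuous.

For a chart $U$, (a) and \eqref{eq:value} identify $\CO(U)$ with the complete space $\prod_J\RC^\infty(U)$. A Cauchy net in $\CO(M)$ therefore has a limit on every chart. These limits agree on overlaps, since restriction maps are continuous by (b). They glue to an element of $\CO(M)$, to which the net converges by (a).
\end{proof}

\section{Homomorphisms between algebras of formal functions}\label{sec:alg}

Here we recover a morphism from a continuous homomorphism, first on points and then on stalks.

\subsection{Continuous characters}
A continuous seminorm $q$ on $\CO(M)$ is bounded by a finite sum of seminorms $\abs{\,\cdot\,}_D$. The union of the supports of these $D$ is a compact set $K\subset M$ such that
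\begin{equation}\label{eq:support}
q(f)=0\quad\text{whenever $f$ is zero on a neighborhood of $K$.}
\end{equation}

\begin{lem}\label{character}
For every continuous homomorphism $\chi:\CO(M)\to\BC$, there is a unique $a\in M$ such that $\chi(f)=f(a)$ for all $f$.
\end{lem}
\begin{proof}
Uniqueness follows from Lemma \ref{cutoff}. Suppose that no such point exists. For each $a\in M$, choose $f$ with $\chi(f)\ne f(a)$. After subtracting a constant, we have $\chi(f)=0$ and $f(a)\neq0$. By Lemma \ref{cutoff}, some $g\in\CO(M)$ has germ $f_a^{-1}$ at $a$. Then $v^a:=1-fg$ is zero near $a$, and $\chi(v^a)=1$.

Take $K$ as in \eqref{eq:support} for $q=\abs\chi$. By compactness, a finite product $v$ of the elements $v^a$ is zero near $K$. Hence $\chi(v)=0$, while multiplicativity gives $\chi(v)=1$, a contradiction.
\end{proof}

\subsection{Full faithfulness}

\begin{proof}[Proof of Theorem \ref{main1}]
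By Corollary \ref{topology}, it remains to show that a continuous homomorphism $\psi:\CO'(M')\to\CO(M)$ comes from a unique morphism $\varphi$. Such a morphism must satisfy
\begin{equation}\label{eq:recover}
f(\ovp(a))=\psi(f)(a)\quad\text{and}\quad\varphi_a^*(f_{\ovp(a)})=\psi(f)_a\qquad(a\in M,\ f\in\CO'(M')).
\end{equation}
By Lemma \ref{cutoff}, these equations determine $\ovp$ and all the stalk maps $\varphi^*_a$. This proves uniqueness.

For existence, we take \eqref{eq:recover} as a definition. The first equation defines a map $\ovp:M\to M'$ by Lemma \ref{character}. The sets $\{b:f(b)\ne0\}$ form a base of $M'$ by Lemma \ref{cutoff}, and their preimages $\{a:\psi(f)(a)\ne0\}$ are open. Thus $\ovp$ is continuous.

Let $b=\ovp(a)$ and suppose that $f_b=0$. Lemma \ref{cutoff} provides $h\in\CO'(M')$ with $h(b)=1$ and $hf=0$. Then $\psi(h)\psi(f)=0$ and $\psi(h)(a)=1$, so $\psi(f)_a=0$. As $\CO'(M')\to\CO'_b$ is surjective, the second equation therefore defines a homomorphism $\varphi^*_a:\CO'_b\to\CO_a$. It preserves values, so it is local.

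Finally, let $s\in\CO'(U')$ with $U'$ open. The set $U'$ is covered by open sets $V$ on which $s$ agrees with some $f\in\CO'(M')$. On $\ovp^{-1}(V)$, the germs $\varphi_a^*(s_{\ovp(a)})$ are those of $\psi(f)$. Hence these germs form a section of $\CO$ over $\ovp^{-1}(U')$. The stalk maps thus define a morphism, and it induces $\psi$.
\end{proof}

\section{Fourier expansions and products of formal manifolds}\label{sec:prod}

In this section, we expand formal functions in Fourier series and deduce Theorem \ref{main2}. An infinite sum in an LCS means the limit of the net of its finite partial sums.

\subsection{Fourier expansions of formal functions}

\begin{dfn}
A cutoff system on $M$ is a family $\{(U_\gamma,\sigma_\gamma)\}_{\gamma\in\Gamma}$ such that
\begin{itemize}
\item the $U_\gamma=N_\gamma^{(k_\gamma)}$ form a locally finite atlas, and each $N_\gamma$ lies in a translate of the cube $(0,1)^{n_\gamma}$; and
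\item the functions $\sigma_\gamma\in\RC^\infty_{\mathrm c}(N_\gamma)\subset\CO(M)$ are real-valued, and at each point of $M$ one of them has a nonzero value.
\end{itemize}
\end{dfn}

A cutoff system can be obtained by restricting the charts of any given atlas. Indeed, by paracompactness the atlas has a locally finite refinement by relatively compact open sets $U_\gamma$ that are small enough for the first condition. Shrink it to a cover by compact sets \cite[\S\,41]{Mu}, and let $\sigma_\gamma$ equal $1$ on the compact set chosen in $U_\gamma$.

Fix a cutoff system. The locally finite sum $S:=\sum_\gamma\sigma_\gamma^2$ has positive values. It is therefore invertible in every stalk, and hence in $\CO(M)$. Put $\rho_\gamma:=\sigma_\gamma S^{-1}$, so that $\sum_\gamma\sigma_\gamma\rho_\gamma=1$. Let $\Lambda$ be the set of triples $\lambda=(\gamma,J,\nu)$ with $\gamma\in\Gamma$, $J\in\BN^{k_\gamma}$ and $\nu\in\BZ^{n_\gamma}$. In the coordinates of $U_\gamma$, define
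\[
e_\lambda:=\sigma_\gamma\,\mathrm e^{2\pi\mathrm i\,\nu\cdot x}\,y^J\in\CO(M),\qquad
c_\lambda(f):=\int_{N_\gamma}(\rho_\gamma f)_J(x)\,\mathrm e^{-2\pi\mathrm i\,\nu\cdot x}\,dx\quad(f\in\CO(M)).
\]
When $n_\gamma=0$, integration means evaluation. Call a function $w:\Lambda\to[0,\infty)$ moderate if $w(\gamma,J,\cdot)$ has at most polynomial growth for every pair $(\gamma,J)$, and is zero for all but finitely many pairs.

\begin{prp}\label{fourier}
\textup{(a)} If $q$ is a continuous seminorm on $\CO(M)$, then $\lambda\mapsto q(e_\lambda)$ is moderate.

\noindent\textup{(b)} If $w$ is moderate, then $f\mapsto\sum_\lambda w(\lambda)\abs{c_\lambda(f)}$ is a finite, continuous seminorm on $\CO(M)$.

\noindent\textup{(c)} Every $f\in\CO(M)$ equals $\sum_\lambda c_\lambda(f)e_\lambda$.
\end{prp}
\begin{proof}
Put $K_\gamma:=\supp\sigma_\gamma$. Let $q$ be a continuous seminorm, and take $K$ as in \eqref{eq:support}. The set $\Gamma_0$ of indices with $K_\gamma\cap K\ne\emptyset$ is finite, and $q(e_{(\gamma,J,\nu)})=0$ for $\gamma\notin\Gamma_0$. For a fixed $\gamma$, apply Corollary \ref{topology}(a) to an atlas consisting of $U_\gamma$ and of charts disjoint from $K_\gamma$. This gives $C$ and $r$ such that
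\begin{equation}\label{eq:onechart}
q(g)\le C\max_{\abs\alpha\le r}\norm g_{K_\gamma,\alpha}\qquad\text{for all $g\in\CO(M)$ supported in $K_\gamma$.}
\end{equation}
Thus $q(e_{(\gamma,J,\nu)})$ is zero for $\abs J>r$, and is $O((1+\abs\nu)^r)$ otherwise. This proves (a).

For every $s\in\BN$, integration by parts gives
\[
\abs{c_{(\gamma,J,\nu)}(f)}\le C_{\gamma,s}\,(1+\abs\nu)^{-s}\max_{\abs I\le s}\norm{\rho_\gamma f}_{K_\gamma,(I,J)}.
\]
The maximum is a continuous seminorm in $f$, so taking $s$ large proves (b).

The function $(\rho_\gamma f)_J$ has compact support in an open unit cube, so it extends to a smooth $\BZ^{n_\gamma}$-periodic function. The Fourier coefficients of this extension are the $c_{(\gamma,J,\nu)}(f)$, and its Fourier series converges to it absolutely and uniformly, together with all derivatives. Multiplying by $\sigma_\gamma$ and using \eqref{eq:onechart}, which involves only the $J$ with $\abs J\le r$, we find that
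\[
\sum_{J,\nu}c_{(\gamma,J,\nu)}(f)\,e_{(\gamma,J,\nu)}\quad\text{converges to}\quad\sigma_\gamma\rho_\gamma f
\]
with respect to $q$. Now sum over $\gamma\in\Gamma_0$. The difference $f-\sum_{\gamma\in\Gamma_0}\sigma_\gamma\rho_\gamma f$ is zero near $K$, so $q$ vanishes on it. This proves (c).
\end{proof}

\subsection{Products of formal manifolds}
Let $(M_1,\CO_1)$ and $(M_2,\CO_2)$ be formal manifolds. For charts $N_1^{(k_1)}$ and $N_2^{(k_2)}$ there are standard projections
\[
(N_1\times N_2)^{(k_1+k_2)}\to N_j^{(k_j)}\qquad(j=1,2),
\]
whose pullbacks regard a series in one group of variables as a series in all the variables.

\begin{dfn}\label{coordprod}
A coordinate product of $M_1$ and $M_2$ is a formal manifold $(M_3,\CO_3)$ with morphisms $p_j:M_3\to M_j$ such that
\begin{itemize}
\item the space $M_3$ is $M_1\times M_2$, and $\overline{p_1},\overline{p_2}$ are its projections; and
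\item there are atlases $\CU_j$ of $M_j$ such that, for all $U_j=N_j^{(k_j)}\in\CU_j$, the set $U_1\times U_2$ is a chart $(N_1\times N_2)^{(k_1+k_2)}$ in which $p_1,p_2$ are the standard projections.
\end{itemize}
For $f_j\in\CO_j(M_j)$ we then write $f_1\boxtimes f_2:=p_1^*(f_1)\,p_2^*(f_2)$.
\end{dfn}

\begin{prp}\label{kernel}
Let $M_3$ be a coordinate product. Then the elements $f_1\boxtimes f_2$ span a dense subalgebra of $\CO_3(M_3)$. For every continuous bilinear map $B:\CO_1(M_1)\times\CO_2(M_2)\to F$ to a quasi-complete LCS, there is a unique continuous linear map $L:\CO_3(M_3)\to F$ with $L(f_1\boxtimes f_2)=B(f_1,f_2)$.
\end{prp}
\begin{proof}
Choose cutoff systems $\{(U_\gamma,\sigma_\gamma)\}$ on $M_1$ and $\{(U_\delta,\sigma_\delta)\}$ on $M_2$ by restricting the charts of $\CU_1$ and $\CU_2$. Then $\{(U_\gamma\times U_\delta,\sigma_\gamma\boxtimes\sigma_\delta)\}$ is a cutoff system on $M_3$. In the evident notation, $S_3=S_1\boxtimes S_2$, so $\rho_{(\gamma,\delta)}=\rho_\gamma\boxtimes\rho_\delta$. Moreover $\Lambda_3=\Lambda_1\times\Lambda_2$, and the definitions together with Fubini's theorem give
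\begin{equation}\label{eq:split}
e_{(\lambda,\mu)}=e_\lambda\boxtimes e_\mu,\qquad c_{(\lambda,\mu)}(f_1\boxtimes f_2)=c_\lambda(f_1)\,c_\mu(f_2).
\end{equation}
Proposition \ref{fourier}(c) now gives the density, and hence the uniqueness of $L$.

For existence, set
\[
L(f):=\sum_{(\lambda,\mu)\in\Lambda_3}c_{(\lambda,\mu)}(f)\,B(e_\lambda,e_\mu).
\]
Given a continuous seminorm $q$ on $F$, there are continuous seminorms $q_1,q_2$ with $q(B(f_1,f_2))\le q_1(f_1)q_2(f_2)$. Hence $(\lambda,\mu)\mapsto q(B(e_\lambda,e_\mu))$ is moderate by Proposition \ref{fourier}(a). By Proposition \ref{fourier}(b),
\[
f\mapsto\sum_{(\lambda,\mu)}\abs{c_{(\lambda,\mu)}(f)}\,q(B(e_\lambda,e_\mu))
\]
is a finite, continuous seminorm. So the finite partial sums defining $L(f)$ form a bounded Cauchy net, which converges in $F$, and $L$ is continuous.

Finally, by \eqref{eq:split}, the partial sum of $L(f_1\boxtimes f_2)$ over a finite rectangle $A_1\times A_2$ equals
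\[
B\Bigl(\sum_{\lambda\in A_1}c_\lambda(f_1)e_\lambda,\ \sum_{\mu\in A_2}c_\mu(f_2)e_\mu\Bigr).
\]
Such rectangles are cofinal, and this expression tends to $B(f_1,f_2)$ by Proposition \ref{fourier}(c).
\end{proof}

\begin{lem}\label{isproduct}
Every coordinate product is a product in the category of formal manifolds.
\end{lem}
\begin{proof}
Given morphisms $\varphi_j:M\to M_j$, apply Proposition \ref{kernel} to $B(f_1,f_2):=\varphi_1^*(f_1)\varphi_2^*(f_2)$, which takes values in the complete algebra $\CO(M)$. The resulting map $L$ is unital and multiplicative on a dense subalgebra, so it is a homomorphism. It is then the unique continuous homomorphism with $L\circ p_j^*=\varphi_j^*$ for $j=1,2$. By Theorem \ref{main1}, there is a unique morphism $\varphi:M\to M_3$ with $p_j\circ\varphi=\varphi_j$.
\end{proof}

\begin{lem}\label{exists}
A coordinate product of $M_1$ and $M_2$ exists.
\end{lem}
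\begin{proof}
Choose atlases of $M_1$ and $M_2$. For a pair $\tau=(U_1,U_2)$ of their charts, let $P_\tau$ be the space $U_1\times U_2$ with the structure $(N_1\times N_2)^{(k_1+k_2)}$. By Lemma \ref{isproduct}, it is a product of $U_1$ and $U_2$. Hence, for open $W\subset U_1\times U_2$, the projections identify morphisms $M\to P_\tau|_W$ with pairs of morphisms $\varphi_j:M\to M_j$ such that $(\overline{\varphi_1},\overline{\varphi_2})$ maps $M$ into $W$.

This description does not involve $\tau$. So over the overlap of $P_\tau$ and $P_{\tau'}$ there is a unique isomorphism between them that commutes with the projections. It is the identity on points, and uniqueness gives the cocycle condition. The structure sheaves and the projections therefore glue over the paracompact Hausdorff space $M_1\times M_2$, and the result satisfies Definition \ref{coordprod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
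The point $(\BR^0)^{(0)}=\mathrm{Spec}(\BC)$ is a terminal object, and binary products exist by Lemmas \ref{isproduct} and \ref{exists}. Products are unique up to canonical isomorphism, so we may take $M_3$ to be a coordinate product. The map $\underline{M_3}\to\underline{M_1}\times\underline{M_2}$ is then bijective and is the identity in product charts. It is thus a diffeomorphism.

By Corollary \ref{topology}, $\boxtimes$ induces a continuous algebra homomorphism
\[
\iota:\CO_1(M_1)\otimes_\pi\CO_2(M_2)\to\CO_3(M_3)
\]
whose target is complete. By Proposition \ref{kernel}, every continuous linear map from its source to a quasi-complete LCS factors uniquely through $\iota$. Hence $\iota$ is both the quasi-completion and the completion. Since $\iota$ is multiplicative with dense image, \eqref{eq:global} holds as an identification of topological algebras.

In a product chart, Corollary \ref{formalstalk} identifies the three formal stalks with $\BC[[t']]$, $\BC[[t'']]$ and $\BC[[t',t'']]$, and the projections induce the inclusions. By Corollary \ref{topology}(a), these are the topological algebras of formal functions on two one-point formal manifolds and on their coordinate product. So \eqref{eq:stalk} is a special case of \eqref{eq:global}.
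\end{proof}

\end{document}
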